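# Sharp localization of transmission eigenvalues for rough media in C¹ domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the contrast conditions of Petkov and Vodev, we prove that the interior transmission eigenvalues with $\operatorname{Re}\lambda\ge1$ satisfy $|\operatorname{Im}\lambda|\le C|\lambda|\,\omega(1/|\lambda|)$. Here $\omega$ is the modulus of continuity of the coefficients near the boundary. The domain is any bounded $C^1$ domain, and the leading coefficients may be matrices. For Lipschitz coefficients the bound is a strip. We show that the bound is optimal for every $\omega$. For the ball with constant coefficients we find the exact asymptotic width of the strip.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with boundary $\Gamma$ and unit normal $\nu$. For $j=1,2$, let $A_j$ be a real symmetric matrix function and $n_j$ a real function on $\Omega$. All of them are measurable, bounded and uniformly positive. A number $\lambda\neq0$ is an *interior transmission eigenvalue* (ITE) if the problem
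$$
\operatorname{div}(A_j\nabla u_j)+\lambda^2n_ju_j=0\ \text{ in }\Omega,\qquad u_1=u_2,\quad \nu\cdot A_1\nabla u_1=\nu\cdot A_2\nabla u_2\ \text{ on }\Gamma \tag{1.1}
$$
has a nontrivial solution. For $x\in\Gamma$ and $\xi\perp\nu$ put
$$
m_j=n_j\,A_j\nu\cdot\nu,\qquad r_j(\xi)=(A_j\nu\cdot\nu)(A_j\xi\cdot\xi)-(A_j\nu\cdot\xi)^2 .
$$
Let $\mathcal U\subset\mathbb R^d$ be an open neighbourhood of $\Gamma$. We consider two contrast conditions.

* **(I)** $A_1=A_2$ on $\overline\Omega\cap\mathcal U$, this matrix is Lipschitz there, and $n_1\ne n_2$ on $\Gamma$.
* **(A)** $(m_1-m_2)(r_1(\xi)-r_2(\xi))<0$ for all $x\in\Gamma$ and $0\ne\xi\perp\nu$.

For scalar coefficients $A_j=c_jI$, condition (A) reads $(c_1-c_2)(c_1n_1-c_2n_2)<0$. In the setting of the main theorem of [PV], (I) and (A) are conditions (1.2) and (1.3) of that paper.

### Previous results

1. Petkov and Vodev [PV] treated the ball with scalar coefficients. For $\operatorname{Re}\lambda>1$ they proved $|\operatorname{Im}\lambda|\le C\log(\operatorname{Re}\lambda+1)$ when the coefficients are constant near $\Gamma$. They proved $|\operatorname{Im}\lambda|\le C$ when the coefficients are constant everywhere.
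2. Vodev [V2, Theorem 2.1], building on [V1], obtained the strip for all $C^\infty$ domains and scalar $C^\infty$ coefficients, with $c_1\equiv c_2\equiv1$ in case (I). Examples of Leung and Colton [LC] show that a strip cannot be replaced by a shrinking region.
3. Vodev [V3, Theorem 1.1] considered $C^\infty$ domains and scalar $L^\infty$ coefficients that are Lipschitz near $\Gamma$ and have $C^\mu$ restrictions to $\Gamma$, $\mu\ge2$. His bound depends on $\mu$ and is at best $|\operatorname{Im}\lambda|\le C|\lambda|^{3/5}$, even for radial coefficients in a ball. In case (A) it leaves out a parabolic neighbourhood of the imaginary axis.
4. Nguyen and Nguyen [NN] considered $C^2$ domains and continuous matrix coefficients with $r_1\ne r_2$ and $m_1\ne m_2$. They showed that all large $\lambda^2$ lie in any given conic neighbourhood of the real axis.

### New results

A *modulus* is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$.

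**Theorem 1.** *Let $\Omega$ be a bounded $C^1$ domain. Suppose that $A_j,n_j$ have modulus of continuity $\omega$ on $\overline\Omega\cap\mathcal U$, and that (I) or (A) holds. Then there is $C$ such that every ITE with $\operatorname{Re}\lambda\ge1$ satisfies*
$$
|\operatorname{Im}\lambda|\le C\,|\lambda|\,\omega(1/|\lambda|).
$$
*In particular, if the coefficients are Lipschitz near $\Gamma$, these ITEs lie in a strip $|\operatorname{Im}\lambda|\le C$.*

This contains the strips of [PV] and [V2]. Under (I) or (A), it lowers the exponent $3/5$ of [V3] to $0$ while assuming less. To our knowledge it is the first strip theorem for nonsmooth domains in dimension $d\geq2$, and the first for matrix coefficients. For $C^{0,\alpha}$ coefficients it gives $|\operatorname{Im}\lambda|\le C|\lambda|^{1-\alpha}$.

The bound is optimal for every modulus weaker than Lipschitz.

**Theorem 2.** *Let $\omega$ be a modulus with $\omega(t)/t\to\infty$ as $t\to0$. Let $\Omega$ be the unit ball and $A_j=c_jI$, where $c_1,c_2,\bar n_1,n_2$ are positive constants with $c_1\bar n_1\ne c_2n_2$. There is a positive radial function $n_1$, equal to $\bar n_1$ on $\Gamma$ and with modulus of continuity $C\omega$, for which (1.1) has ITEs $\lambda_k$ with*
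$$
\operatorname{Re}\lambda_k\to\infty,\qquad \operatorname{Im}\lambda_k\ge c\,|\lambda_k|\,\omega(1/|\lambda_k|),\qquad c>0 .
$$

Finally we find the best asymptotic constant in the strip of [PV]. Let $A_j=c_jI$ and $n_j$ be constant. After relabelling, "(I) or (A)" means that $c_1\le c_2$ and $c_1n_1>c_2n_2$. Put $k_j=\sqrt{n_j/c_j}$, so that $k_1>k_2$. For $0\le\xi\le k_2$ put $\rho_j=\sqrt{k_j^2-\xi^2}$. Let $\gamma(\xi)$ be the unique positive root of
$$
c_1\rho_1\tanh(\rho_1\gamma)=c_2\rho_2\coth(\rho_2\gamma), \tag{1.2}
$$
where the right side means $c_2/\gamma$ if $\rho_2=0$.

**Theorem 3.** *For the unit ball with these constant coefficients,*
$$
\limsup_{\lambda\ \mathrm{ITE},\ \operatorname{Re}\lambda\to\infty}|\operatorname{Im}\lambda|=\max_{0\le\xi\le k_2}\gamma(\xi).
$$
*If $c_1=c_2=1$, this equals $b_0/\sqrt{n_1-n_2}$, where $b_0=1.1996\ldots$ is the positive root of $b\tanh b=1$.*

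We do not treat the opposite sign in (A), or contrasts that vanish on $\Gamma$.

### Method

If $\lambda^2\notin\mathbb R$, Green's formula gives $\int n_1|u_1|^2=\int n_2|u_2|^2$. We show that, outside the region of Theorem 1, the medium with the larger $m_j$ must carry strictly more mass. The mass of a solution is measured by the imaginary part of the Dirichlet-to-Neumann map $N$. A *bilinear* Rellich identity gives $N^2$ up to a small error, and the sign condition $\operatorname{Im}N\ge0$ then determines $\operatorname{Im}N$. No parametrix is needed.

Comparing $N^2$ with a boundary Laplacian through a Rellich identity goes back to Hörmander; see [GKLP]. Mollifying coefficients at the wavelength, and building counterexamples from resonant oscillations, are ideas of Colombini, De Giorgi and Spagnolo [CDS].

### Meaning of (1.1)

Let $V(\Omega)=\{(v_1,v_2)\in H^1(\Omega)^2:v_1-v_2\in H^1_0(\Omega)\}$. In case (A), an eigenfunction is a nonzero $u\in V(\Omega)$ such that, for every $v\in V(\Omega)$, the integral $\int(A_j\nabla u_j\cdot\nabla v_j-\lambda^2n_ju_jv_j)$ is the same for $j=1$ and $j=2$.

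In case (I) we allow the customary larger class. The functions $u_j\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega)$ solve the two equations, and $\chi(u_1-u_2)\in H^2_0(\Omega)$ for all $\chi\in C_c^\infty(\mathcal U)$. This class includes the eigenfunctions in $V(\Omega)$. Indeed, for those the zero extension $w$ of $u_1-u_2$ satisfies $\operatorname{div}(A_1\nabla w)\in L^2$ across $\Gamma$, so $w$ is $H^2$ there.

## 2. The mass of a solution in one medium

Fix a constant positive definite symmetric matrix $A^0$ and a constant $n^0>0$. Put
$$
\alpha=A^0e_d\cdot e_d,\qquad m=\alpha n^0,\qquad r(\xi)=\alpha A^0\xi\cdot\xi-(A^0e_d\cdot\xi)^2\quad(\xi\in\mathbb R^{d-1}=e_d^\perp).
$$
The form $r$ is positive definite. Let $s\in\mathbb C$ satisfy
$$
|s|=1,\qquad \operatorname{Im}s\ge0,\qquad \theta:=\operatorname{Re}s>0 .
$$
Then $|s^2+1|=2\theta$ and $|s^2-\bar s^2|\le4\theta$.

Let $\phi$ on $\mathbb R^{d-1}$ and $A=A^T$, $n$ on $\mathbb R^d$ be real and Lipschitz. We call $(\phi,A,n)$ *$\varepsilon$-admissible* if
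$$
|\nabla\phi|\le\varepsilon,\qquad |A-A^0|+|n-n^0|\le\varepsilon,\qquad |\nabla A|+|\nabla n|\le\varepsilon\theta .
$$
We call these data *smooth* if $\nabla\phi,A,n$ have bounded derivatives of all orders. In this section the data are smooth and $\varepsilon$ is small. **The constants $c,C$ depend only on $d,A^0,n^0$.** They do not depend on $s$, on $\varepsilon$, or on higher derivatives of the data.

Let $\mathcal D=\{x_d>\phi(x')\}$, and identify $\partial\mathcal D$ with $\mathbb R^{d-1}$ through $x'$. We write $\|\cdot\|$, $\|\cdot\|_k$, $|\cdot|_k$ for the norms of $L^2(\mathcal D)$, $H^k(\mathcal D)$, $H^k(\mathbb R^{d-1})$. We also write $\langle f,g\rangle=\int fg\,dx'$, $(f,g)=\langle f,\bar g\rangle$ and $D=-i\nabla_{x'}$. Put
$$
Pu=-\operatorname{div}(A\nabla u)+s^2nu,\qquad a(u,v)=\int_{\mathcal D}(A\nabla u\cdot\nabla v+s^2nuv).
$$
For $u\in H^2(\mathcal D)$, let $f_u$ be its trace and let $g_u=(\nabla\phi,-1)\cdot A\nabla u$ on $\partial\mathcal D$. Put $B(u)=|f_u|_1+|g_u|_0$. Then
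$$
a(u,v)=\int_{\mathcal D}(Pu)v+\langle g_u,f_v\rangle,\qquad 
\operatorname{Re}\big(\bar s\,a(u,\bar u)\big)=\theta\int_{\mathcal D}(A\nabla u\cdot\nabla\bar u+n|u|^2). \tag{2.1}
$$
Hence
$$
\theta\|u\|_1^2\le C\big(|g_u|_0|f_u|_0+\|Pu\|\|u\|\big). \tag{2.2}
$$

The *flattening* $(x',x_d)\mapsto(x',x_d-\phi(x'))$ preserves volume. It turns $a$ into a form on $H^1(\mathbb R^d_+)$ within $C\varepsilon$ of the *flat* form, which is the form with data $(0,A^0,n^0)$.

**Lemma 2.1 (Rellich estimates).** *For $u,v\in H^2(\mathcal D)$,*
$$
\begin{aligned}
\big|\langle g_u,g_v\rangle-\langle(r(D)+s^2m)f_u,f_v\rangle\big|
\le{}& C\varepsilon B(u)B(v)+C\varepsilon\theta\|u\|_1\|v\|_1\\
&+C\|Pu\|\|v\|_1+C\|Pv\|\|u\|_1,
\end{aligned}\tag{2.3}
$$
$$
\big||g_u|_0^2-((r(D)-m)f_u,f_u)\big|\le C\varepsilon B(u)^2+C\theta\|u\|_1^2+C\|Pu\|\|u\|_1. \tag{2.4}
$$

*Proof.* Let $X=-A^0e_d$ and $\partial_X=X\cdot\nabla$. The vector field
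$$
(\partial_Xv)A\nabla u+(\partial_Xu)A\nabla v-(A\nabla u\cdot\nabla v+s^2nuv)X
$$
has divergence
$$
-(\partial_Xv)Pu-(\partial_Xu)Pv-(\partial_XA)\nabla u\cdot\nabla v-s^2(\partial_Xn)uv .
$$
The integral of this divergence is bounded by the last three terms of (2.3).

For flat data we have, on the boundary, $\partial_Xu=g_u$ and $\alpha A^0\nabla u\cdot\nabla v=g_ug_v+r(\nabla f_u,\nabla f_v)$. Here $r(\cdot,\cdot)$ is the bilinear form of $r$. So the outward flux density of the field is
$$
g_ug_v-r(\nabla f_u,\nabla f_v)-s^2mf_uf_v .
$$
For general data, the pointwise linear map $\nabla u\mapsto(\nabla f_u,g_u)$ is an $O(\varepsilon)$ perturbation of the invertible flat one. The flux therefore differs from the integral of the last expression by at most $C\varepsilon B(u)B(v)$. This proves (2.3).

For (2.4), take $v=\bar u$. Use $P\bar u=\overline{Pu}+(s^2-\bar s^2)n\bar u$ and $|s^2+1|\,|f_u|_0^2\le C\theta\|u\|_1^2$. ∎

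For $f\in H^{1/2}$, let $Kf\in H^1(\mathcal D)$ solve $Pu=0$, $f_u=f$. It exists by (2.1) and the Lax–Milgram theorem. By elliptic regularity, $Nf:=g_{Kf}$ maps $H^\infty=\bigcap_kH^k(\mathbb R^{d-1})$ to itself.

The problem $Pu=0$, $g_u+sf_u=f$ is also coercive after multiplication by $\bar s$. So $Y=(N+s)^{-1}$ exists on $H^\infty$. By (2.1), $N$ and $Y$ are symmetric for $\langle\cdot,\cdot\rangle$. Operator identities below are computed on $H^\infty$.

**Lemma 2.2.** *For $f\in H^\infty$ the following hold.*

(a) $|Nf|_0\le C|f|_1$, $\ |Nf|_{-1}\le C|f|_0$, $\ |Yf|_1\le C|f|_0$, $\ |Yf|_0\le C|f|_{-1}$.

(b) $|(N^2-r(D)-s^2m)f|_{-1}\le C\varepsilon|f|_1$.

(c) $\theta^{1/2}\|Kf\|\le C\varepsilon|f|_0+C|f|_0^{1/2}|f|_{-1}^{1/2}$.

*Proof.* (a) Apply (2.4) and (2.2) to $Kf$:
$$
\big||Nf|_0^2-(r(D)f,f)\big|\le C\varepsilon(|Nf|_0+|f|_1)^2+C|f|_0^2+C|Nf|_0|f|_0 .
$$
For small $\varepsilon$ this gives both $|Nf|_0\le C|f|_1$ and $|f|_1\le C(|Nf|_0+|f|_0)$.

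By (2.1), $\operatorname{Re}\big(\bar s((N+s)f,f)\big)\ge|f|_0^2$. So $|f|_0\le|(N+s)f|_0$, and therefore $|f|_1\le C|(N+s)f|_0$. This proves the first and third bounds. The other two follow by symmetry and duality. By (2.2) we also obtain
$$
\theta\|Kf\|_1^2\le C|f|_1|f|_0. \tag{2.5}
$$

(b) Apply (2.3) to $Kf$ and $Kf'$. We have $\langle Nf,Nf'\rangle=\langle N^2f,f'\rangle$. By (a) and (2.5), the right side of (2.3) is at most $C\varepsilon|f|_1|f'|_1$.

(c) Let $F\in C_c^\infty(\mathcal D)$ with $\|F\|=1$, and solve $Pv=F$, $f_v=0$. By (2.2) and (2.4),
$$
\|v\|_1\le C\theta^{-1},\qquad |g_v|_0\le C\theta^{-1/2}.
$$
Put $\psi=Yf$. Since $a(v,Kf)=a(Kf,v)=0$, formula (2.1) gives
$$
-\int F\,Kf=\langle f,g_v\rangle=\langle N\psi,g_v\rangle+s\langle\psi,g_v\rangle .
$$
Apply (2.3) to $K\psi$ and $v$, and then use (2.5):
$$
|\langle N\psi,g_v\rangle|\le C\varepsilon\theta^{-1/2}|\psi|_1+C\|K\psi\|_1
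\le C\theta^{-1/2}\big(\varepsilon|\psi|_1+|\psi|_1^{1/2}|\psi|_0^{1/2}\big).
$$
The term $\langle\psi,g_v\rangle$ obeys the same bound. By (a), $|\psi|_1\le C|f|_0$ and $|\psi|_0\le C|f|_{-1}$. Taking the supremum over $F$ proves (c). ∎

For a bounded operator $Z$ write $\operatorname{Im}Z=(Z-Z^*)/2i$. Let $\Phi(t)=\sqrt{\max(-t,0)}$.

**Lemma 2.3.** *Let $Z_k$ be a bounded sequence of operators on a Hilbert space, with $\operatorname{Im}Z_k\ge0$. If $Z_k^2$ converges in norm to a self-adjoint operator $p$, then $\operatorname{Im}Z_k\to\Phi(p)$ in norm.*

*Proof.* Write $Z_k=S+iT$ with $S,T$ self-adjoint and $T\ge0$. Then $ST+TS\to0$ and $S^2-T^2\to p$. Hence $[S,T^2]=[ST+TS,T]\to0$.

Since $T=\sqrt{T^2}$, uniform polynomial approximation of the square root gives $[S,T]\to0$. Thus $ST\to0$ and $TS\to0$. It follows that
$$
\Psi(S^2)+\Psi(-T^2)\to\Psi(p)
$$
for every polynomial $\Psi$ with $\Psi(0)=0$. By approximation, the same holds for every continuous $\Psi$ with $\Psi(0)=0$. For $\Psi=\Phi$ the left side is $T$. ∎

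By Lemma 2.2(c), the formula
$$
(Qf,f)=\theta\int_{\mathcal D}n|Kf|^2
$$
defines an operator on $L^2(\mathbb R^{d-1})$ with $0\le Q\le C$. By density, the formula holds for all $f\in H^{1/2}$.

For flat data we denote these operators by $K^0,N^0,Q^0$. They are explicit. With $\rho(\xi)=\sqrt{r(\xi)+s^2m}$ and $\operatorname{Re}\rho>0$,
$$
\widehat{K^0f}(\xi,x_d)=e^{-x_d(\rho+iA^0e_d\cdot\xi)/\alpha}\hat f(\xi),\qquad N^0=\rho(D).
$$
So $Q^0$ is the Fourier multiplier with symbol
$$
Q^0(\xi)=\frac{\theta m}{2\operatorname{Re}\rho}=\frac{\theta\sqrt m}{2\operatorname{Re}\sqrt{r(\xi)/m+s^2}}. \tag{2.6}
$$
The identity $2(\operatorname{Re}\sqrt z)^2=|z|+\operatorname{Re}z$ shows that $\operatorname{Re}\sqrt{t+s^2}$ is nondecreasing in $t\ge0$. It follows that $\operatorname{Re}\rho\ge\theta\sqrt m$. The identity also gives $(\operatorname{Re}\rho)^2\ge r-m$. Therefore $Q^0(\xi)\le C(1+|\xi|)^{-1}$.

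**Proposition 2.4.** *For every $\delta>0$ there is $\varepsilon>0$ such that $\|Q-Q^0\|_{L^2\to L^2}\le\delta$ for all $s$ and all smooth $\varepsilon$-admissible data.*

*Proof.* Take a sequence of parameters and data along which $\varepsilon\to0$ and $\theta\to\theta_\infty\in[0,1]$. It suffices to show that $Q-Q^0\to0$ along every such sequence.

Let $\Pi$ be the Fourier projection onto $|\xi|\le M$. Lemma 2.2(c) gives $\|Q^{1/2}(1-\Pi)\|\le C(\varepsilon+M^{-1/2})$. The same bound holds for $Q^0$. So it is enough to prove that $\Pi(Q-Q^0)\Pi\to0$ for each fixed $M$.

*Case $\theta_\infty>0$.* After flattening, coercivity gives $\|Kf-K^0f\|_1\le C\varepsilon\theta^{-1}\|K^0f\|_1$. Together with (2.5), this proves the claim.

*Case $\theta_\infty=0$.* Now $s^2\to-1$, so Lemma 2.2(b) gives
$$
N^2=r(D)-m+o(1)\quad\text{as operators }H^1\to H^{-1}. \tag{2.7}
$$
The operator $Y$ commutes with $N^2$. By Lemma 2.2(a), it is uniformly bounded on $H^1$ and on $H^{-1}$. Hence $[Y,r(D)]=o(1)$ from $H^1$ to $H^{-1}$.

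Put $b=(1+r(D))^{-1}$. Then $[Y,b]=-b[Y,r(D)]b=o(1)$ from $H^{-1}$ to $H^1$. Using Lemma 2.2(a) again,
$$
[N,b]=-(N+s)[Y,b](N+s)=o(1)\quad\text{on }L^2 .
$$
The operators $Nb$ and $Z=bNb$ are uniformly bounded on $L^2$. By (2.7),
$$
Z^2=b(Nb^2)Nb=b^3N^2b+o(1)=b^4(r(D)-m)+o(1).
$$
By (2.1), $\operatorname{Im}(Nf,f)=\operatorname{Im}(s^2)\int n|Kf|^2$. Hence $\operatorname{Im}Z=2(\operatorname{Im}s)\,bQb\ge0$. Since $\operatorname{Im}s\to1$, Lemma 2.3 gives
$$
2\,bQb\to b^2\,\Phi(r(D)-m).
$$
Flat data are admissible, so $2\,bQ^0b$ has the same limit. Thus $b(Q-Q^0)b\to0$. The claim follows because $b^{-1}\Pi$ is bounded. ∎

## 3. A local inequality for two media

Fix two constant media $(A_j^0,n_j^0)$ with $m_1>m_2$. Constants may now depend on both. Let $(\phi,A_j,n_j)$, $j=1,2$, be $\varepsilon$-admissible with the same $\phi$ and $s$. We no longer assume that the data are smooth. For pairs $u=(u_1,u_2)$ put
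$$
W(u)=\int_{\mathcal D}(n_1|u_1|^2-n_2|u_2|^2).
$$
With $V=V(\mathcal D)$, define $\mathcal B:V\to V'$ by $(\mathcal Bu)(v)=a_1(u_1,v_1)-a_2(u_2,v_2)$.

**Proposition 3.1.** *There are $\varepsilon_0,c,C>0$, independent of $s$, such that the following hold for $\varepsilon\le\varepsilon_0$.*

**(A)** *Suppose $r_1(\xi)<r_2(\xi)$ for $\xi\ne0$. Then every $u\in V$ satisfies*
$$
W(u)\ge c\|u\|_1^2-CE^2,\qquad E=\theta^{-1}\|\mathcal Bu\|_{V'} .
$$

**(I)** *Suppose $A_1^0=A_2^0$ and $A_1=A_2$. If $u_j\in L^2(\mathcal D)\cap H^1_{\rm loc}(\mathcal D)$, $u_1-u_2\in H^2_0(\mathcal D)$ and $P_2u_2\in H^{-1}(\mathcal D)$, then*
$$
W(u)\ge c\|u\|^2-CE^2,\qquad E=\theta^{-1}\big(\|P_2u_2\|_{-1}+\|P_1u_1-P_2u_2\|\big).
$$

We shall use one simple remark repeatedly. By Young's inequality, either conclusion survives, with new constants, if $u$ is changed by $O(E)$ in the norm that appears in it.

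**Lemma 3.2.** *Suppose $r_1\le r_2$, and let $C_1>0$. The following holds for smooth data if $\varepsilon$ is small enough in terms of $C_1$. Let $u_1,u_2\in H^2(\mathcal D)$ have a common trace $f$, and let $E\geq0$ satisfy*
$$
\|P_ju_j\|\le C_1\theta E,\qquad |f|_0^2\le C_1\theta(\|u\|^2+E^2). \tag{3.1}
$$
*Then $W(u)\ge c\|u\|^2-CE^2$, where $C$ depends also on $C_1$.*

*Proof.* We have $r_1/m_1\le r_2/m_2$. So (2.6) and the monotonicity noted after it give $Q_1^0\ge\sqrt{m_1/m_2}\,Q_2^0$. Hence $Q_1^0-Q_2^0\ge c(Q_1^0+Q_2^0)$.

Let $v=(K_1f,K_2f)$. By Proposition 2.4, for any given $\delta$ and small enough $\varepsilon$,
$$
W(v)=\theta^{-1}((Q_1-Q_2)f,f)\ge c\|v\|^2-C\delta\theta^{-1}|f|_0^2 .
$$
Since $u_j-v_j\in H^1_0$, coercivity gives $\|u-v\|\le CC_1E$. Now insert (3.1) and take $\delta$ small. ∎

It remains to reduce each case of Proposition 3.1 to (3.1), with $C_1$ independent of $\varepsilon$ and $s$.

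### Proof of Proposition 3.1(A)

*Step 1: smooth data.* Mollifying $\phi,A_j,n_j$ preserves admissibility. The flattened coefficients then converge boundedly and almost everywhere. For a fixed $u$ in flattened coordinates, all terms of the desired inequality converge. So we may assume that the data are smooth.

*Step 2: sources in $L^2$.* Let $\mathcal B_*$ be $\mathcal B$ with $s^2$ replaced by $i$. For flat data, write $u_j=v_j+K_j^0f$ with $v_j\in H^1_0$, where $K_j^0$ is taken at $s^2=i$. This splits $\mathcal B_*$ into a direct sum of two invertible Dirichlet forms and the Fourier multiplier with symbol
$$
\sqrt{r_1+im_1}-\sqrt{r_2+im_2}=\frac{r_1-r_2+i(m_1-m_2)}{\sqrt{r_1+im_1}+\sqrt{r_2+im_2}} .
$$
The modulus of this symbol is comparable to $1+|\xi|$, so the multiplier is an isomorphism $H^{1/2}\to H^{-1/2}$. Thus the flat $\mathcal B_*:V\to V'$ is invertible. By flattening and a Neumann series, $\|\mathcal B_*^{-1}\|\le C$ for all small $\varepsilon$.

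Put $\tilde u=\mathcal B_*^{-1}\mathcal Bu$ and $u'=u-\tilde u$. Then $\|\tilde u\|_1\le C\theta E$, and
$$
\mathcal B_*u'=(\mathcal B_*-\mathcal B)u,\qquad \mathcal Bu'=(\mathcal B_*-\mathcal B)\tilde u .
$$
Both right sides are given by integration against $L^2$ functions. Use the first equation, and apply the bound on $\mathcal B_*^{-1}$ to tangential difference quotients in flattened coordinates. This shows that the tangential derivatives of $u'$ lie in $H^1$. The differential equations then give $u_j'\in H^2$.

The second equation says that $P_ju_j'=(i-s^2)n_j\tilde u_j$ and $g_{u_1'}=g_{u_2'}$. We replace $u$ by $u'$. So we may assume that $u_1,u_2\in H^2$ have the same Cauchy data $(f,g)$, and that $\|P_ju_j\|\le C\theta E$.

*Step 3: the trace bound.* Put $B=|f|_1+|g|_0$. By (2.4), for $j=1,2$,
$$
\big||g|_0^2-((r_j(D)-m_j)f,f)\big|\le C\varepsilon B^2+C\theta(\|u\|_1^2+E^2).
$$
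We have $r_2-r_1+m_1-m_2\ge c(1+|\xi|^2)$. Subtracting the two estimates therefore bounds $|f|_1^2$ by a multiple of the right side. Either estimate then bounds $|g|_0^2$ in the same way. For small $\varepsilon$ we obtain
$$
B^2\le C\theta(\|u\|_1^2+E^2). \tag{3.2}
$$
Next, take the real part of Green's formula and use $|f|_0^2\le2\|u\|\|u\|_1$ and (3.2):
$$
\|u\|_1^2\le C(\|u\|^2+E^2+|g|_0|f|_0)\le C(\|u\|^2+E^2)+C(\|u\|_1+E)\|u\|^{1/2}\|u\|_1^{1/2}.
$$
By Young's inequality, $\|u\|_1\le C(\|u\|+E)$. So (3.2) implies (3.1). Lemma 3.2 and this bound on $\|u\|_1$ finish the proof. ∎

### Proof of Proposition 3.1(I)

Write $A=A_1=A_2$, $q=n_1-n_2\ge c$, and $L=1-\operatorname{div}A\nabla$. Then $P_j=L+s^2n_j-1$. Put $w=u_1-u_2$ and $G=P_1u_1-P_2u_2$. We have
$$
s^2qu_2=G-P_1w,\qquad s^2qu_1=G-P_2w. \tag{3.3}
$$
Extending by zero and perturbing the constant-coefficient estimate on $\mathbb R^d$ gives
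$$
\|v\|_2\le C\|Lv\|,\qquad v\in H^2_0(\mathcal D). \tag{3.4}
$$

*Step 1: sources in $L^2$.* Subtract from both $u_j$ the solution $\tilde u\in H^1_0$ of $L\tilde u=P_2u_2$. It satisfies $\|\tilde u\|_1\le C\theta E$, and the new pair has $\|P_ju_j\|\le C\theta E$. So it suffices to prove the inequality with $E$ redefined as $\theta^{-1}(\|P_1u_1\|+\|P_2u_2\|)$.

*Step 2: smooth data and functions.* All terms of that inequality converge under each of the following successive approximations.

* Keep $u_2$ fixed, and approximate $w$ in $H^2$ by functions in $C_c^\infty(\mathcal D)$.
* Restrict to $\mathcal D_\tau=\{x_d>\phi_\tau+\tau\}$, where $\phi_\tau$ is a mollification with $|\phi_\tau-\phi|\le\tau/2$. For small $\tau$ this domain contains $\operatorname{supp}w$. By interior regularity, $u_2\in H^2(\mathcal D_\tau)$.
* Keep $w$ fixed, and approximate $u_2$ in $H^2(\mathcal D_\tau)$ by functions in $C_c^\infty(\overline{\mathcal D_\tau})$. Then mollify $A$ and $n_j$.

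So we may assume that the data are smooth and $u_j\in H^\infty(\mathcal D)$.

*Step 3: improving $G$.* By (3.4) and Lax–Milgram, there is $\tilde w\in H^2_0$ with
$$
\int q^{-1}(G-L\tilde w)\,Lv=0\qquad\text{for all }v\in H_0^2 .
$$
Regularity for this fourth-order Dirichlet problem gives $\tilde w\in H^\infty(\mathcal D)$. The function $p=q^{-1}(G-L\tilde w)$ satisfies $Lp=0$. Moreover $\|p\|+\|\tilde w\|_2\le C\|G\|\le C\theta E$.

Replace $(u_1,u_2)$ by $(u_1-s^{-2}p-\tilde w,\ u_2-s^{-2}p)$. Since $P_jp=(s^2n_j-1)p$, the sources change by $O(\theta E)$ in $L^2$. The new $G$ is
$$
G-qp-P_1\tilde w=(1-s^2n_1)\tilde w .
$$
So, keeping the number $E$, we may assume
$$
u_j\in H^\infty(\mathcal D),\qquad w\in H^2_0,\qquad G\in H^1_0,\qquad \|P_ju_j\|+\|G\|_1\le C\theta E .
$$

*Step 4: the trace bound.* Put $U=\|u\|+E$ and $\zeta=\min(1,x_d-\phi(x'))$. We have
$$
\|w\|_2\le CU,\qquad \|\zeta^{-1}\nabla w\|\le CU,\qquad \|\zeta\nabla u_j\|\le CU. \tag{3.5}
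$$
The first bound follows from (3.3) and (3.4). The second is Hardy's inequality in $x_d$, applied to $\nabla w\in H^1_0$. The third is Caccioppoli's inequality, obtained by pairing $P_ju_j$ with $\zeta^2\bar u_j$.

Let $f$ be the common trace, and write $\partial=\partial_{x_d}$. Then
$$
\int_{\partial\mathcal D}q|f|^2dx'=-\int(\partial q)u_1\bar u_2-\int(\partial u_1)q\bar u_2-\overline{\int(\partial u_2)q\bar u_1}. \tag{3.6}
$$
The first term is $O(\theta U^2)$. For the second, (3.3) gives
$$
\bar s^2q\bar u_2=H-P_1\bar w,\qquad H=\bar G+(s^2-\bar s^2)n_1\bar w .
$$
Here $H\in H^1_0$ and $\|H\|_1\le C\theta U$. So $\int(\partial u_1)H=-\int u_1\partial H=O(\theta U^2)$.

Since $w\in H^2_0$, integration by parts gives
$$
\int(\partial u_1)P_1\bar w=\int(P_1\partial u_1)\bar w
=-\int(P_1u_1)\partial\bar w-\int(\partial A)\nabla u_1\cdot\nabla\bar w-s^2\int(\partial n_1)u_1\bar w .
$$
This is $O(\theta U^2)$ by (3.5) and admissibility. The third term of (3.6) is treated in the same way, using the second identity in (3.3).

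Thus $|f|_0^2\le C\theta U^2$. So (3.1) holds, and Lemma 3.2 applies. ∎

## 4. Proof of Theorem 1

Suppose the theorem fails. Then there is a sequence of ITEs with $\operatorname{Re}\lambda\ge1$ and $|\operatorname{Im}\lambda|/(|\lambda|\omega(1/|\lambda|))\to\infty$. By conjugation we may assume $\operatorname{Im}\lambda<0$. Put
$$
h=|\lambda|^{-1},\qquad s=ih\lambda,\qquad \theta=\operatorname{Re}s=h|\operatorname{Im}\lambda| .
$$
Then $\omega(h)=o(\theta)$, and concavity gives $\omega(h)\ge h\omega(1)$. Hence
$$
h+\omega(h)=o(\theta),\qquad h\to0,\qquad \operatorname{Im}s\ge h. \tag{4.1}
$$

In this section every derivative in $a_j$, in $P_j$ and in the Sobolev norms carries a factor $h$. For example, $a_j(u,v)=\int(h^2A_j\nabla u\cdot\nabla v+s^2n_juv)$. The dilation $x=hy$ converts these objects into those of Sections 2 and 3, up to a common power of $h$ that cancels in Proposition 3.1.

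Let $\|\cdot\|_*$ denote the $H^1_h$ norm in case (A) and the $L^2$ norm in case (I). Normalize the eigenfunctions by $\|u\|_*=1$.

**Interior estimate.** For smooth real $\chi$,
$$
a_j(\chi u_j,v)-a_j(u_j,\chi v)=h^2\int A_j\nabla\chi\cdot(u_j\nabla v-v\nabla u_j). \tag{4.2}
$$
On compact subsets of $\Omega$, the $u_j$ are bounded in $H^1_h$. In case (I) this follows from Caccioppoli's inequality. Take $\chi\in C_c^\infty(\Omega)$ and $v=\chi\bar u_j$. Then $a_j(u_j,\chi v)=0$, and coercivity as in (2.1) gives $\theta\|\chi u_j\|_{H_h^1}\le Ch$. Therefore
$$
\|u_j\|_{H^1_h(\Omega')}=O(h/\theta)=o(1)\qquad\text{for every }\Omega'\Subset\Omega. \tag{4.3}
$$
No regularity of the coefficients was used here.

**Local models.** The sign $\sigma$ of $m_1-m_2$ is locally constant on $\Gamma$. Choose a real $\psi\in C_c^\infty(\mathcal U)$ that is locally constant near $\Gamma$ and equals $\sigma$ on $\Gamma$.

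Fix $x_0\in\Gamma$. Use orthonormal coordinates centred at $x_0$ in which $e_d$ is the inner normal. Take $A_j^0=A_j(x_0)$ and $n_j^0=n_j(x_0)$. Let $\varepsilon_0$ be given by Proposition 3.1, with the indices exchanged if $\sigma(x_0)=-1$. A sufficiently small ball $O\Subset\mathcal U$ about $x_0$ has the following properties.

* $\psi$ is constant on $O$.
* $\Omega\cap O=\{x_d>\phi(x')\}\cap O$, where $|\nabla\phi|\le\varepsilon_0$ on $\mathbb R^{d-1}$.
* The coefficients extend from $\overline\Omega\cap\overline O$ to $\mathbb R^d$ with modulus $C\omega$ and with $|A_j-A_j^0|+|n_j-n_j^0|\le\varepsilon_0$.

For the last property, extend each scalar entry $\beta$ by $\inf_y(\beta(y)+\omega(|x-y|))$. Then truncate at the maximum and minimum of $\beta$ on $\overline\Omega\cap\overline O$. In case (I), extend $A=A_1=A_2$ in this way as a Lipschitz function.

Now mollify the extended $n_j$ at scale $h$. In case (A), mollify the $A_j$ as well. This changes the coefficients by $O(\omega(h))$, and all gradients become $O(\omega(h)/h)$. After the dilation the gradients are $O(\omega(h))=o(\theta)$. So the dilated data are eventually $\varepsilon_0$-admissible.

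**The localized eigenfunctions have small sources.** Let $\chi\in C_c^\infty(O)$ be real. We claim that the quantity $E$ of Proposition 3.1, computed for $\chi u$, satisfies $\theta E=O(h+\omega(h))$. The mollification contributes $O(\omega(h))$, so it suffices to estimate the commutators with $\chi$.

In case (A), $\chi v\in V(\Omega)$ whenever $v\in V(\{x_d>\phi\})$. The claim then follows from (4.2).

In case (I), for the unmollified operators,
$$
P_2(\chi u_2)=-2h^2\operatorname{div}(u_2A\nabla\chi)+h^2u_2\operatorname{div}(A\nabla\chi),
$$
which is $O(h)$ in $H_h^{-1}$. With $w=u_1-u_2$ we also have
$$
P_1(\chi u_1)-P_2(\chi u_2)=-2h^2A\nabla\chi\cdot\nabla w-h^2w\operatorname{div}(A\nabla\chi).
$$
The function $w$ vanishes on $\Gamma$, and $h^2\operatorname{div}(A\nabla w)=s^2(n_1u_1-n_2u_2)$ in $\Omega\cap\mathcal U$. By Caccioppoli's inequality, $h\nabla w$ is bounded in $L^2(\Omega\cap O)$. So the last display is $O(h)$ in $L^2$, and the claim follows.

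By (4.1), $E=o(1)$. Proposition 3.1 now gives
$$
\int_\Omega\psi\chi^2(n_1|u_1|^2-n_2|u_2|^2)\ge c\|\chi u\|_*^2-o(1). \tag{4.4}
$$
By (4.3), this also holds for $\chi\in C_c^\infty(\Omega)$. Cover $\Gamma$ by finitely many balls $O$. Choose cutoffs $\chi_k$ of these two kinds with $\sum\chi_k^2=1$ on $\overline\Omega$. Then $\sum\|\chi_ku\|_*^2=1+O(h)$, and summing (4.4) gives
$$
I:=\int_\Omega\psi(n_1|u_1|^2-n_2|u_2|^2)\ge c-o(1). \tag{4.5}
$$

**Conservation of flux.** We claim that
$$
\operatorname{Im}(s^2)\,I=-h^2\operatorname{Im}\int_\Omega(\bar u_1A_1\nabla u_1-\bar u_2A_2\nabla u_2)\cdot\nabla\psi. \tag{4.6}
$$
In case (A), test the equation with $(\psi\bar u_1,\psi\bar u_2)$ and take imaginary parts.

In case (I), write $\Delta_A=\operatorname{div}A\nabla$. Then (4.6) follows from the equations and the identity
$$
\operatorname{Im}\int\psi(\bar u_1\Delta_Au_1-\bar u_2\Delta_Au_2)=-\operatorname{Im}\int(\bar u_1A\nabla u_1-\bar u_2A\nabla u_2)\cdot\nabla\psi .
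$$
This identity holds when $u_1=u_2+w$ with $w\in C_c^\infty(\Omega)$, because the vector field on the right then vanishes near $\Gamma$. Since $\nabla\psi=0$ near $\Gamma$, both sides are continuous in $w$ for the $H^2$ norm on $\Omega\cap\operatorname{supp}\psi$. So the identity holds for our pair as well.

By (4.3), the right side of (4.6) is $o(h)$. By (4.1), eventually
$$
\operatorname{Im}(s^2)=2\theta\operatorname{Im}s\ge\min(\theta,\operatorname{Im}s)\ge h .
$$
Hence $I=o(1)$, which contradicts (4.5). ∎

**Remark.** The $C^1$ hypothesis served only to make the local Lipschitz constants of $\Gamma$ at most $\varepsilon_0$. For constant scalar coefficients, the same proof gives the strip in every Lipschitz domain whose local constants are that small. Polygons with all angles close enough to $\pi$ are examples.

## 5. Proof of Theorem 2

In this section $r=|x|$. Multiplying both $n_j$ by a constant only rescales $\lambda$, so we may assume $\bar n_1=c_1$. Put
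$$
Z_1=\sqrt{c_1\bar n_1},\qquad Z_2=\sqrt{c_2n_2},\qquad \sigma=\operatorname{sign}(Z_2-Z_1).
$$

**The coefficient.** Let $\mu_0=2\pi$. Choose $\mu_k\to\infty$ inductively so that $\mu_k/\mu_{k-1}\ge2$ is an integer and $a_k=\omega(1/\mu_k)$ satisfies
$$
a_k\le\tfrac14,\qquad a_k\mu_k\ge k\mu_{k-1}.
$$
This is possible because $\omega(t)\to0$ and $\omega(t)/t\to\infty$. Define
$$
g(t)=a_k\sin(2\mu_kt)\quad\text{for }\pi/\mu_k\le t\le\pi/\mu_{k-1},\ k\ge1,
$$
and $g=0$ elsewhere.

On each of these intervals, monotonicity and concavity of $\omega$ give
$$
|g(t)-g(t')|\le2a_k\min(1,\mu_k|t-t'|)\le2\omega(|t-t'|).
$$
Since $g$ vanishes at all the endpoints, it has modulus $4\omega$. Set $n_1=c_1(1+2\sigma g(1-r))$.

**The reflection coefficient.** Write $\mu=\mu_k$ and $a=a_k$. Let $\lambda^2=\mu^2(1+ia\eta)$, where $\operatorname{Re}\eta>0$. Let $u(r)$ be the regular radial solution in the first medium with $u(0)=1$. It is holomorphic in $\eta$.

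In the variable $y=\mu(1-r)$, define $p,q$ by
$$
u=pe^{iy}+qe^{-iy},\qquad u_y=i(pe^{iy}-qe^{-iy}).
$$
Since $\operatorname{Im}\lambda^2>0$, Green's formula on the ball of radius $r$ gives $\operatorname{Im}(\bar uu_r)<0$. Hence $|p|^2-|q|^2=\operatorname{Im}(\bar uu_y)>0$. So $R=q/p$ satisfies $|R|<1$.

For $r\ge1/2$ the equation reads $u_{yy}+u=-\mathcal E$, where
$$
\mathcal E=(ia\eta+2\sigma g+2ia\eta\sigma g)u+O(\mu^{-1})u_y .
$$
Thus $p_y=\frac i2e^{-iy}\mathcal E$ and $q_y=-\frac i2e^{iy}\mathcal E$.

Put $\tau=ay/2$. We have $|g|\le a$ for $\tau\le\pi a/2$, and $g=a\sin2y$ for $\pi a/2\le\tau\le\pi k/2$. Also $a\to0$ and $a\mu\to\infty$. So, uniformly on bounded $\tau$-intervals,
$$
R_\tau=(\eta-2i\sigma g/a)\,(e^{2iy}+2R+R^2e^{-2iy})+o(1).
$$

By the Arzelà–Ascoli theorem, every subsequence of the functions $R$ has a further subsequence that converges locally uniformly on $[0,\infty)$. The functions $e^{\pm2iy}$ and $e^{\pm4iy}$ of $\tau$ tend weakly to zero. So every limit satisfies $|R|\le1$ and
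$$
R_\tau=\sigma+2\eta R-\sigma R^2=-\sigma(R-R_+)(R-R_-),\qquad R_\pm=\sigma\big(\eta\pm\sqrt{1+\eta^2}\big).
$$

Choose $\eta_0>0$ with $\sqrt{1+\eta_0^2}-\eta_0=|Z_1-Z_2|/(Z_1+Z_2)$. Then $R_-(\eta_0)=(Z_1-Z_2)/(Z_1+Z_2)$. Restrict $\eta$ to a small disc about $\eta_0$ on which $|R_-|<1<|R_+|$.

The function $S=(R-R_-)/(R-R_+)$ is then bounded on $[0,\infty)$, and $S_\tau=2\sqrt{1+\eta^2}\,S$. So $S\equiv0$. Hence the boundary value $R_{1,k}(\eta)=R|_{r=1}$ tends to $R_-(\eta)$ as $k\to\infty$.

For the second medium use $y=\mu\sqrt{n_2/c_2}\,(1-r)$ and $g=0$. The limit equation is $R_\tau=2\eta R$, whose only bounded solution is $0$. So the boundary value $R_{2,k}(\eta)$ tends to $0$. By Vitali's theorem, both limits are locally uniform in $\eta$.

**The eigenvalues.** At $r=1$ we have $c_ju_r/u=-i\mu Z_j(1-R_{j,k})/(1+R_{j,k})$. So $\lambda$ is an ITE whenever
$$
Z_1\frac{1-R_{1,k}(\eta)}{1+R_{1,k}(\eta)}-Z_2\frac{1-R_{2,k}(\eta)}{1+R_{2,k}(\eta)}=0 .
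$$
The left side converges to $Z_1(1-R_-)/(1+R_-)-Z_2$. This function is nonconstant and vanishes at $\eta_0$. Hurwitz's theorem gives zeros $\eta_k\to\eta_0$.

The ITEs $\lambda_k=\mu_k\sqrt{1+ia_k\eta_k}$ satisfy $\lambda_k/\mu_k\to1$ and $\operatorname{Im}\lambda_k\sim\frac12\eta_0\,\mu_k\,\omega(1/\mu_k)$. By concavity, $\omega(1/|\lambda_k|)\sim\omega(1/\mu_k)$. ∎

## 6. Proof of Theorem 3

For all real $\xi$,
$$
c_1^2(k_1^2-\xi^2)-c_2^2(k_2^2-\xi^2)=c_1n_1-c_2n_2+(c_2^2-c_1^2)\xi^2>0. \tag{6.1}
$$
As $\gamma$ increases, the left side of (1.2) increases from $0$ to $c_1\rho_1$. The right side decreases from $\infty$ to $c_2\rho_2<c_1\rho_1$. So $\gamma(\xi)$ is well defined and continuous.

In this section $\nu=l+d/2-1$, $l=0,1,\dots$, is the order of a Bessel function. By separation of variables, a nonreal $\lambda$ is an ITE exactly when, for some $l$,
$$
\mathcal F_\nu(\lambda):=c_1k_1\frac{J_\nu'(k_1\lambda)}{J_\nu(k_1\lambda)}-c_2k_2\frac{J_\nu'(k_2\lambda)}{J_\nu(k_2\lambda)}-\frac{(d-2)(c_1-c_2)}{2\lambda}=0 .
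$$
We use the following classical facts [W, Chapter XV]. The zeros of $J_\nu$ are real, its positive zeros $j_{\nu,p}$ exceed $\nu$, and
$$
\frac{zJ_\nu'(z)}{J_\nu(z)}=\nu-\sum_p\frac{2z^2}{j_{\nu,p}^2-z^2},\qquad \sum_pj_{\nu,p}^{-2}=\frac1{4(\nu+1)} .
$$
If $|\lambda|\ge1$ and $\nu/|\lambda|\to\infty$, these facts give
$$
\lambda\mathcal F_\nu(\lambda)=(c_1-c_2)l-\frac{\lambda^2(n_1-n_2+o(1))}{2(\nu+1)} .
$$
This is eventually nonzero, both when $c_1\ne c_2$ and when $c_1=c_2$. So $\nu/|\lambda|$ is bounded over the nonreal ITEs with $|\lambda|\ge1$.

**Limits.** Let $\mu\to+\infty$ and $\nu/\mu\to\xi\in[0,\infty)$. Divide the function $z\mapsto J_\nu(k_j(\mu+z))$ by the Euclidean norm of its Cauchy data at $z=0$. By Bessel's equation, a subsequence converges locally uniformly on $\mathbb C$ to a nonzero solution of
$$
Y_j''+(k_j^2-\xi^2)Y_j=0
$$
that is real on $\mathbb R$. By Hurwitz's theorem, $Y_j$ has only real zeros. So, up to a constant factor and with $\alpha_j$ real, $Y_j$ is one of the following:

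* $\sin(\rho_jz+\alpha_j)$ with $\rho_j=\sqrt{k_j^2-\xi^2}$, if $\xi<k_j$;
* $z-\alpha_j$ or $1$, if $\xi=k_j$;
* $\exp\big(\pm z\sqrt{\xi^2-k_j^2}\big)$, if $\xi>k_j$.

In particular, on $\operatorname{Im}z>0$ the function $Y_j'/Y_j$ is either nowhere real, or a real constant with square $\xi^2-k_j^2$. On that half-plane we have, locally uniformly,
$$
\mathcal F_\nu(\mu+z)\to c_1Y_1'/Y_1-c_2Y_2'/Y_2. \tag{6.2}
$$

**Upper bound.** By Theorem 1 the imaginary parts are bounded. Take ITEs with $\mu=\operatorname{Re}\lambda\to\infty$ and $\operatorname{Im}\lambda\to\gamma>0$, and pass to a subsequence as above. Then $c_1Y_1'/Y_1=c_2Y_2'/Y_2$ at $z=i\gamma$.

If this common value were real, both functions would be constant, contradicting (6.1). So neither is constant, and $\xi\le k_2$. Now use
$$
\tanh b\le|\cot(a+ib)|\le\coth b\quad(a\in\mathbb R,\ b>0),\qquad |i\gamma-\alpha_2|^{-1}\le\gamma^{-1}.
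$$
We obtain $c_1\rho_1\tanh(\rho_1\gamma)\le c_2\rho_2\coth(\rho_2\gamma)$. That is, $\gamma\le\gamma(\xi)$.

**Lower bound.** Fix $\xi\in(0,k_2)$ with $\rho_1/\rho_2$ irrational. Such $\xi$ are dense, because this ratio is continuous and strictly increasing. Take $\mu=\nu/\xi$ and let $l\to\infty$. Along a subsequence, the limit in (6.2) is
$$
c_1\rho_1\cot(\rho_1z+\alpha_1)-c_2\rho_2\cot(\rho_2z+\alpha_2).
$$
By Kronecker's theorem, suitable real translates of this function converge on $\operatorname{Im}z>0$ to
$$
-c_1\rho_1\tan(\rho_1z)-c_2\rho_2\cot(\rho_2z).
$$
The last function is not identically zero, and it vanishes at $i\gamma(\xi)$. Two applications of Hurwitz's theorem give ITEs with arbitrarily large real part and with imaginary part arbitrarily close to $\gamma(\xi)$. Continuity of $\gamma(\cdot)$ completes the proof of the formula.

**The case $c_1=c_2=1$.** Put $F(t)=\sqrt t\tanh\sqrt t$ and $G(t)=\sqrt t\coth\sqrt t$. Equation (1.2) reads
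$$
F\big(t+\gamma^2(n_1-n_2)\big)=G(t),\qquad t=\gamma^2\rho_2^2 .
$$
At $\xi=k_2$ we have $t=0$, so $\gamma^2(n_1-n_2)=b_0^2$. Since $F$ is increasing, it remains to show that $H(t)=F(t+b_0^2)-G(t)$ is positive for $t>0$.

Both $F$ and $G$ solve $2ty'=t+y-y^2$. We have $H(0)=0$ and $H'(0)=\frac12-\frac13>0$. At any zero $t>0$ of $H$, put $v=G(t)>1$. Then
$$
H'(t)=\frac{v^2-v}{2}\Big(\frac1t-\frac1{t+b_0^2}\Big)>0 .
$$
So $H$ has no first positive zero, and $H>0$ on $(0,\infty)$. ∎
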